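\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Segments and diffeomorphism groups]{Straight segments and the large-scale geometry of diffeomorphism groups of $1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~P.~Cohen's theorem that the topological groups $\Diff_+^1(I)$ and $\Diff_+^1(\mathbb{S}^1)$ have the quasi-isometry type of $C[0,1]$. The proof factors a diffeomorphism $f$ by subdividing the segment $(1-t)\,\id+tf$. It treats both manifolds at once, and it computes a Cayley metric exactly: for the generating set $\{f:\max f'<e\min f'\}$, the word length of $f\neq\id$ is $\lfloor\log(\max f'/\min f')\rfloor+1$. The same segment gives a short proof of Cohen's description of the relatively (OB) subsets of $\Diff_+^k(I)$ and $\Diff_+^k(\mathbb{S}^1)$ for $1\leq k\leq\infty$.
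\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give simpler proofs of the results of Cohen \cite{cohen_2016} on the groups $\Diff_+^k(M)$, $1\leq k\leq\infty$. Here $M$ is either the interval $I=[0,1]$ or the circle $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$, and $\Diff_+^k(M)$ is the Polish group of its orientation-preserving $C^k$-diffeomorphisms. The results are formulated in Rosendal's coarse geometry of topological groups \cite{rosendal_2021}, which we recall first.

\subsection{Background on Non-Locally Compact Groups}

A symmetric generating set $\Sigma$ of a group $G$ determines the right-invariant \textit{Cayley metric}
\[
d_\Sigma(f,g)=\min\{n\geq0: fg^{-1}\in\Sigma^n\}.
\]
For this metric to be canonical up to quasi-isometry, $\Sigma$ must be small in some sense. Classically one takes it finite or compact, but diffeomorphism groups have no such generating sets. Following Rosendal, a subset of a Polish group $G$ is called \textit{relatively (OB)}, or \textit{coarsely bounded}, if it is bounded in each compatible right-invariant metric on $G$. The group is \textit{locally (OB)} if some identity neighborhood is relatively (OB). The Cayley metrics of open, symmetric, relatively (OB) generating sets are all quasi-isometric. When such a set exists, their common class is the \textit{quasi-isometry type of the topological group} $G$.

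\subsection{Main Results}

The three theorems below are from \cite{cohen_2016}. The first identifies the relatively (OB) sets.

\begin{thm}[see Theorem \ref{thm_ob}] \label{intro_ob}
For $1\leq k\leq\infty$, a set $A$ is relatively (OB) in $\Diff_+^k(M)$ exactly when the family $\{\log f':f\in A\}$ is uniformly bounded and so is $\{f^{(j)}:f\in A\}$ for each integer $j$ with $2\leq j\leq k$.
\end{thm}

The second says when there is a quasi-isometry type to compute.

\begin{thm}[see Theorem \ref{thm_local}]
For finite $k$, the group $\Diff_+^k(M)$ is locally (OB) and has a well-defined, non-trivial quasi-isometry type. The group $\Diff_+^\infty(M)$ is not locally (OB).
\end{thm}

The main theorem computes this type when $k=1$.

\begin{thm}[see Corollary \ref{cor_main}] \label{intro_main}
The following have the same quasi-isometry type:
\begin{enumerate}
\item the topological group $\Diff_+^1(I)$;
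\item the topological group $\Diff_+^1(\mathbb{S}^1)$;
\item the Banach space $C[0,1]$;
\item the topological group $(C[0,1],+)$.
\end{enumerate}
\end{thm}

In \cite{cohen_2016}, Theorem \ref{intro_ob} is proved by pulling back a sequence of Banach space norms, estimating right translations in the resulting pseudometrics, and reducing the circle to a point stabilizer. Theorem \ref{intro_main} is then deduced through Rosendal's theorem on coarsely proper, large-scale geodesic metrics, with a second separate argument for the circle. The metric used there on the circle fails to be right-invariant. Cohen noticed this and corrected it in the appendix to \cite{cohen_2019}, using $\sup|\log f'-\log g'|$ instead.

Our proofs rest on one observation: the diffeomorphisms of $I$, and the lifts of those of $\mathbb{S}^1$, form convex sets. We may therefore factor $f$ by subdividing the segment $(1-t)\,\id+tf$. Equal steps in $t$ give factors close to the identity. Equal steps in the \textit{distortion} $D(f)=\log(\max f'/\min f')$ show that
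\[
\{D<1\}^n=\{D<n\}\qquad(n\geq1),
\]
from which we read off a Cayley metric exactly. No stabilizer, large-scale geodesic criterion, or separate circle argument is needed, and the proof of Theorem \ref{intro_main} does not depend on Theorem \ref{intro_ob}. We also recover the finer form of the main theorem, with explicit compatible metrics and explicit maps onto subspaces of codimension $1$ and $2$ in $C[0,1]$ (Corollary \ref{cor_metrics}).

The ingredients have earlier sources. The quasi-isometry $\Phi$ below and the formula showing that it is onto are those of \cite{cohen_2016}, where diffeomorphisms are also factored along a path, though a different one. The equivalence of (3) and (4) is Rosendal's. Subdividing a segment is a standard device for diffeomorphisms near the identity; see for instance \cite[Lemma 5.20]{chang_kim_koberda}. The quantity $D$ is classical in dynamics \cite[\S I.2]{demelo_vanstrien}, and it is compared with Cohen's pseudometric in \cite[\S2]{cohen_2019}. Finally, $D(fg^{-1})$ is Hilbert's projective distance between $f'$ and $g'$. That segments are geodesics for Hilbert's metric, and that the logarithm turns this metric into a norm on a simplex, are well known \cite{delaharpe, nussbaum}. Our contribution is to use these facts in place of the machinery above. We prove what we need of them.

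\section{Notation and Preliminaries}

\subsection{Coarse Geometry}

We quote only Rosendal's basic reformulation of the relative property (OB).

\begin{lemma}[{\cite[Proposition 2.15]{rosendal_2021}}] \label{lemma_rosendal}
Let $G$ be a connected Polish group. A set $A\subseteq G$ is relatively (OB) if and only if each identity neighborhood $U$ has a power $U^n$ containing $A$.
\end{lemma}

(For a general Polish group the condition reads $A\subseteq(FU)^n$ with $F$ finite. In a connected group, $F$ lies in a power of $U$.) In particular, given two open, symmetric, relatively (OB) identity neighborhoods, each lies in a power of the other, and so their Cayley metrics are bi-Lipschitz equivalent.

\subsection{Function Spaces}

Functions on $\mathbb{S}^1$ are regarded as $1$-periodic functions on $\mathbb{R}$. For a continuous real function $u$ on $M$, write $\|u\|=\max|u|$ and $\osc u=\max u-\min u$. For $u$ of class $C^j$, write $\|u\|_{C^j}=\max_{0\leq i\leq j}\|u^{(i)}\|$. The seminorm $\osc$ is unchanged by adding a constant to $u$ or by precomposing $u$ with a homeomorphism of $M$. Moreover
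\begin{equation} \label{eq_osc}
\|u\|\leq\osc u\leq2\|u\|\qquad\text{if $u$ vanishes somewhere.}
\end{equation}
Let $X_M=\{u\in C(M):u(0)=0\}$, with the norm $\|\cdot\|$. Thus $X_I$ has codimension $1$ in $C[0,1]$, and restriction identifies $X_{\mathbb{S}^1}$ with the codimension $2$ subspace $Z=\{u\in C[0,1]:u(0)=u(1)=0\}$. The next lemma and its proof are classical.

\begin{lemma} \label{lemma_banach}
The Banach spaces $X_{\mathbb{S}^1}$, $X_I$ and $C[0,1]$ are isomorphic.
\end{lemma}

\begin{proof}
For $n\geq1$, let $h_n$ be the tent function supported on $[2^{-n},2^{-n+1}]$ with height $1$ at the midpoint $x_n$. The bounded operator $P:Z\to c_0$, $Pu=(u(x_n))_n$, has the bounded right inverse $(a_n)\mapsto\sum a_nh_n$. So $Z\cong\ker P\oplus c_0$. Shifting coordinates gives $c_0\oplus\mathbb{R}\cong c_0$, and hence $Z\oplus\mathbb{R}\cong Z$. Finally, $X_I=Z\oplus\mathbb{R}\cdot\id$ and $C[0,1]=X_I\oplus\mathbb{R}\cdot1$.
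\end{proof}

\subsection{Diffeomorphisms and Segments}

We represent an element of $\Diff_+^k(\mathbb{S}^1)$ by a \textit{lift}, that is, a $C^k$ map $f:\mathbb{R}\to\mathbb{R}$ with $f'>0$ and $f(x+1)=f(x)+1$. The lift is unique up to adding an integer, and products and inverses may be computed on lifts. An element of $\Diff_+^k(I)$ is its own lift. In both cases $f-\id$ and $f'$ are functions on $M$, and $f'$ takes the value $1$ because $\int_0^1f'=1$. The sets
\[
U_{j,\epsilon}=\{f:\text{some lift of $f$ satisfies }\|f-\id\|_{C^j}<\epsilon\},
\]
for integers $1\leq j\leq k$ and $\epsilon>0$, form a neighborhood base at the identity of $\Diff_+^k(M)$.

Given $f\in\Diff_+^k(M)$, choose the lift with $0\leq f(0)<1$, and put
\[
v=f-\id,\qquad f_t=\id+tv\qquad(0\leq t\leq1).
\]
Then $\|v\|\leq2$. The derivative $f_t'=1-t+tf'$ lies between $1$ and $f'$ at each point, so it is positive. Since $v$ is periodic when $M=\mathbb{S}^1$ and vanishes at the endpoints when $M=I$, each $f_t$ defines an element of $\Diff_+^k(M)$. In particular this group is connected. Every partition $0=t_0\leq\dots\leq t_n=1$ gives a factorization
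\begin{equation} \label{eq_factor}
f=g_n\cdots g_1,\qquad g_i=f_{t_i}f_{t_{i-1}}^{-1}.
\end{equation}
The factors are explicit, since composing $f_t-f_s=(t-s)v$ with $f_s^{-1}$ yields
\begin{equation} \label{eq_step}
f_tf_s^{-1}-\id=(t-s)\,v\circ f_s^{-1}.
\end{equation}

Lastly, define $\Phi:\Diff_+^1(M)\to X_M$ by $\Phi(f)=\log f'-\log f'(0)$. This map is onto, since a preimage of $u\in X_M$ is
\begin{equation} \label{eq_onto}
x\longmapsto\int_0^xe^{u(y)}\,dy\Big/\int_0^1e^{u(y)}\,dy.
\end{equation}

\section{Describing the Relatively (OB) Subsets of $\Diff_+^k(M)$}

In this section we prove Theorem \ref{intro_ob}. A reader who wants only the main theorem may go directly to the paragraph preceding Lemma \ref{lemma_main}. For $f\in\Diff_+^k(M)$ and an integer $1\leq j\leq k$, set
\[
N_j(f)=\max\{\|\log f'\|,\|f''\|,\dots,\|f^{(j)}\|\},
\]
so that $N_1(f)=\|\log f'\|$. Each $N_j$ is continuous and vanishes at the identity.

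\begin{lemma} \label{lemma_chain}
For each $j$ and $R>0$ there is a constant $C$ such that, if $N_j(f)\leq R$, $N_j(g)\leq R$ and $w\in C^j(M)$, then
\[
N_j(fg)\leq C\qquad\text{and}\qquad\|w\circ g^{-1}\|_{C^j}\leq C\|w\|_{C^j}.
\]
\end{lemma}

\begin{proof}
Let $1\leq i\leq j$. By the chain rule, $\|\log(fg)'\|\leq2R$, and $(fg)^{(i)}$ is a universal polynomial in the functions $f^{(l)}\circ g$ and $g^{(l)}$, $1\leq l\leq i$. Iterating the rule $(w\circ g^{-1})'=(w'/g')\circ g^{-1}$ shows that $(w\circ g^{-1})^{(i)}\circ g$ is a linear combination of $w',\dots,w^{(i)}$ whose coefficients are universal polynomials in $1/g',g'',\dots,g^{(i)}$. The arguments of all these polynomials are bounded in absolute value by $e^R$.
\end{proof}

\begin{thm} \label{thm_ob}
Let $1\leq k\leq\infty$. A set $A\subseteq\Diff_+^k(M)$ is relatively (OB) if and only if $N_j$ is bounded on $A$ for each integer $1\leq j\leq k$.
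\end{thm}

\begin{proof}
If $A$ is relatively (OB), it lies in a power of the identity neighborhood $\{N_j<1\}$. Repeated use of the first estimate in Lemma \ref{lemma_chain} shows that $N_j$ is bounded on that power.

Conversely, fix $U_{j,\epsilon}$ and suppose $N_j\leq R$ on $A$. Let $f\in A$. Then $\|v\|_{C^j}\leq2e^R$. Also $N_j(f_s)\leq R$ for all $s$, because $f_s'$ lies between $1$ and $f'$, and $f_s^{(i)}=sf^{(i)}$ for $i\geq2$. By \eqref{eq_step} and Lemma \ref{lemma_chain},
\[
\|f_tf_s^{-1}-\id\|_{C^j}\leq2Ce^R|t-s|,
\]
where $C$ depends only on $j$ and $R$. Taking $n>2Ce^R/\epsilon$ and $t_i=i/n$ in \eqref{eq_factor}, we get $A\subseteq U_{j,\epsilon}^n$.
\end{proof}

\section{Identifying the Quasi-Isometry Type}

\begin{thm} \label{thm_local}
If $k<\infty$, then $\Diff_+^k(M)$ is generated by an open, symmetric, relatively (OB) identity neighborhood whose Cayley metric is unbounded. No identity neighborhood of $\Diff_+^\infty(M)$ is relatively (OB).
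\end{thm}

\begin{proof}
For $k<\infty$, take $W=\{f:N_k(f)<1,\ N_k(f^{-1})<1\}$. This set is open and symmetric, it is relatively (OB) by Theorem \ref{thm_ob}, and it generates by connectedness. We have $N_1\leq n$ on $W^n$. But $N_1$ is unbounded on the group, as one sees by taking $u(x)=m\sin2\pi x$ in \eqref{eq_onto} and letting $m\to\infty$. So $d_W$ is unbounded.

For $k=\infty$, the set $U_{j,\epsilon}$ contains $x\mapsto x+m^{-j-1/2}\sin2\pi mx$ for all large integers $m$. The derivative of order $j+1$ of this map has norm $(2\pi)^{j+1}\sqrt{m}$. So $U_{j,\epsilon}$ is not relatively (OB), by Theorem \ref{thm_ob}.
\end{proof}

From now on $k=1$, and we use only Section 2. Put
\[
D(f)=\osc\log f',\qquad\Sigma=\{f\in\Diff_+^1(M):D(f)<1\}.
\]
The chain rule gives $\log(fg^{-1})'=(\log f'-\log g')\circ g^{-1}$, and therefore
\begin{equation} \label{eq_D}
D(fg^{-1})=\osc(\log f'-\log g')=\osc(\Phi(f)-\Phi(g)).
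\end{equation}
It follows that $D(g^{-1})=D(g)$ and $D(fg)\leq D(f)+D(g)$. As $D$ is continuous, $\Sigma$ is an open, symmetric identity neighborhood.

\begin{lemma} \label{lemma_main}
The set $\Sigma$ is relatively (OB), and $\Sigma^n=\{f:D(f)<n\}$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Let $f\in\Sigma$. Since $f'$ takes the value $1$, we have $1/3<f'<3$. Hence $\|v'\|\leq2$ and $f_s'>1/3$. Since also $\|v\|\leq2$, equation \eqref{eq_step} gives $\|f_tf_s^{-1}-\id\|_{C^1}\leq6|t-s|$. Taking $t_i=i/n$ in \eqref{eq_factor}, we get $\Sigma\subseteq U_{1,\epsilon}^n$ whenever $n>6/\epsilon$. So $\Sigma$ is relatively (OB).

Subadditivity of $D$ gives $\Sigma^n\subseteq\{D<n\}$. Conversely, suppose $D(f)<n$, and let $f'$ attain its maximum at $p$ and its minimum at $q$. For $0\leq s\leq t\leq1$, the function $y\mapsto(1-t+ty)/(1-s+sy)$ is non-decreasing on $(0,\infty)$, its derivative being $(t-s)/(1-s+sy)^2$. So $f_t'/f_s'$ also attains its maximum at $p$ and its minimum at $q$. By \eqref{eq_D},
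\[
D(f_tf_s^{-1})=\lambda(t)-\lambda(s),\qquad\text{where }\lambda(t)=\log f_t'(p)-\log f_t'(q).
\]
The function $\lambda$ is continuous, with $\lambda(0)=0$ and $\lambda(1)=D(f)$. So there is a partition with $\lambda(t_i)=iD(f)/n$ for $0\leq i\leq n$. Each factor in \eqref{eq_factor} then satisfies $D(g_i)=D(f)/n<1$, and thus $f\in\Sigma^n$.
\end{proof}

\begin{thm} \label{thm_word}
The metric $d_\Sigma$ represents the quasi-isometry type of $\Diff_+^1(M)$, and
\[
d_\Sigma(f,g)=\lfloor\osc(\Phi(f)-\Phi(g))\rfloor+1\qquad\text{for }f\neq g.
\]
Consequently $\Phi$ is a quasi-isometry of $\Diff_+^1(M)$ onto $X_M$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma_main}, the open symmetric set $\Sigma$ is relatively (OB) and generates the group, and for $f\neq g$ the distance $d_\Sigma(f,g)$ is the least integer greater than $D(fg^{-1})$. The formula now follows from \eqref{eq_D}. By \eqref{eq_osc}, the surjection $\Phi$ therefore satisfies
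\[
\|\Phi(f)-\Phi(g)\|\leq d_\Sigma(f,g)\leq2\|\Phi(f)-\Phi(g)\|+1
\]
for all $f$ and $g$.
\end{proof}

\begin{cor} \label{cor_main}
Each of the topological groups $\Diff_+^1(I)$, $\Diff_+^1(\mathbb{S}^1)$ and $(C[0,1],+)$ is quasi-isometric to the Banach space $C[0,1]$.
\end{cor}

\begin{proof}
For the first two groups, combine Theorem \ref{thm_word} with Lemma \ref{lemma_banach}. For the third, let $B$ be the open unit ball. For each $n$ it is the $n$-fold sum of the ball $\frac1nB$, so it is relatively (OB). Its own $n$-fold sum is $nB$, so it generates and $\|u-w\|\leq d_B(u,w)\leq\|u-w\|+1$.
\end{proof}

This proves the main theorem. We can also represent the two quasi-isometry types by metrics that induce the group topologies. Below, $\dist$ is the usual distance on $\mathbb{R}/\mathbb{Z}$.

\begin{cor} \label{cor_metrics}
The formulas
\begin{align*}
\sigma_I(f,g)&=\|\Phi(f)-\Phi(g)\|,\\
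\sigma_{\mathbb{S}^1}(f,g)&=D(fg^{-1})+\max_{x}\dist(f(x),g(x))
\end{align*}
define compatible right-invariant metrics $\sigma_M$ representing the quasi-isometry type of $\Diff_+^1(M)$. With these metrics, $\Phi$ is an isometry onto $X_I$ and a quasi-isometry onto $X_{\mathbb{S}^1}$, respectively.
\end{cor}

\begin{proof}
Both are continuous pseudometrics. The second is visibly right-invariant. So is the first, since $\Phi(fh)=\Phi(f)\circ h+\Phi(h)$ when $h(0)=0$. If $\sigma_M(h_m,\id)\to0$, then $h_m(0)\to0$ in $M$, and $\|\log h_m'\|\leq D(h_m)\to0$ by \eqref{eq_osc}. Integrating $h_m'$, we get $h_m\to\id$ in $\Diff_+^1(M)$. By right-invariance, $\sigma_M$ is therefore a compatible metric. The remaining claims follow from Theorem \ref{thm_word}, equation \eqref{eq_D}, and the bound $\dist\leq1/2$.
\end{proof}

\begin{rem}
The corrected statement in \cite{cohen_2019}, that the pseudometric $\|\log f'-\log g'\|$ is maximal, follows as well. If $\rho$ is any continuous right-invariant pseudometric on $\Diff_+^1(M)$, then $\Sigma$ lies in the $K$-th power of the unit $\rho$-ball about the identity for some $K$. Hence
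\[
\rho(f,g)\leq K\,d_\Sigma(f,g)\leq2K\|\log f'-\log g'\|+K.
\]
\end{rem}

For $k\geq2$, Theorem \ref{thm_ob} shows that a bound on $D$ no longer makes a set relatively (OB), so our computation of the Cayley metric does not carry over. We leave untouched the problem raised at the end of \cite{cohen_2016}.

\begin{question}[Cohen]
Does $\Diff_+^k(M)$ have the quasi-isometry type of $C[0,1]$ for $2\leq k<\infty$?
\end{question}

\end{document}
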